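# The Gaussian law for palindromic Toeplitz matrices: optimal scale, optimal rate and local statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey, Miller and Sinsheimer proved that the spectral distribution of a random palindromic Toeplitz matrix converges to the standard Gaussian. Assuming only finite variance, we prove that this law holds on every scale above the eigenvalue spacing. We show that the Kolmogorov distance has order $N^{-1/2}$ if and only if the entries have a finite fourth moment, and we identify the limiting fluctuation process. We also determine the local eigenvalue process. It is universal but not Poisson, which disproves their spacing conjecture. The entries may be discrete throughout.

## 1. Introduction

Let $b_0,b_1,\dots$ be i.i.d. real random variables with mean $0$ and variance $1$. As in [MMS], $N$ is even. Write $N=2m+2$ and $n=N-1$. Define $c:\mathbb Z_n\to\mathbb R$ by $c_j=c_{-j}=b_j$ for $0\le j\le m$. The palindromic Toeplitz matrix is
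$$A_N=(c_{i-j})_{0\le i,j\le n}.$$
Its first row is $(b_0,\dots,b_m,b_m,\dots,b_0)$.

Let $x_1,\dots,x_N$ be the eigenvalues of $A_N/\sqrt N$, with empirical measure $\mu_N$ and distribution function $F_N$. Let $Z$ be a standard Gaussian variable, with law $\gamma$, density $\varphi$ and distribution function $\Phi$.

### Previous results

The main theorem of [MMS] says that $F_N\to\Phi$ almost surely if all moments of $b_0$ are finite. Bose and Mitra [BM] had earlier found this limit for symmetric circulants. Bercu and Bryc [BB] proved almost sure convergence for independent entries with bounded third moments. Bose and Sen [BS] proved it for i.i.d. entries with finite variance. These results concern intervals of fixed length.

For fluctuations, Maurya and Saha [MS] proved a central limit theorem for polynomial statistics of symmetric circulants, assuming all moments. Bercu and Bryc treated the counting function of only $r_n$ of the Fourier coefficients, with $r_n^3\log^2n=o(n)$. They point out that the full spectrum is not covered. For the related periodogram ordinates, empirical process limits were obtained by Edgeworth expansions [KM, FS]. To my knowledge, those results need a smoothness condition that excludes discrete laws.

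Finally, [MMS, §6] conjectures that the local spacings of $A_N$ are Poissonian.

### New results

**Theorem 1 (local Gaussian law).**

(a) Almost surely, for every $\varepsilon>0$,
$$\sup_{|I|\ge N^{-1+\varepsilon}}\frac{|\mu_N(I)-\gamma(I)|}{|I|}\longrightarrow0,$$
where the supremum is over bounded intervals $I\subset\mathbb R$.

(b) If $I_N$ are deterministic bounded intervals with $N|I_N|\to\infty$, then $|\mu_N(I_N)-\gamma(I_N)|/|I_N|\to0$ in probability.

Part (a) contains the main theorem of [MMS] and its finite-variance extension. Theorem 3 shows that the scale in (b) is optimal.

**Theorem 2 (optimal rate).**

(a) If $\mathbb Eb_0^4<\infty$, then
$$\sqrt N\,(F_N-\Phi)\Rightarrow\sqrt2\,\Gamma-b_0\varphi$$
in the Skorokhod space $D[-\infty,\infty]$. Here $\Gamma$ is a continuous centered Gaussian process, independent of $b_0$, with covariance
$$\Phi(x\wedge y)-\Phi(x)\Phi(y)-\varphi(x)\varphi(y)+\frac{\mathbb Eb_0^4-3}{4}\,xy\,\varphi(x)\varphi(y).$$
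In particular, $\sqrt N\|F_N-\Phi\|_\infty$ converges in law to a finite, strictly positive random variable.

(b) If $\mathbb Eb_0^4=\infty$, then $\sqrt N\|F_N-\Phi\|_\infty\to\infty$ in probability.

For the third result, let $\Pi$ be a Poisson process of intensity $1$ on $\mathbb R$, and set
$$G(z)=\lim_{R\to\infty}\sum_{p\in\Pi,\ |p|\le R}\frac1{p-z}.$$
The limit exists almost surely, locally uniformly off $\Pi$. Indeed, $\sum_{1<|p|\le R}1/p$ is an $L^2$-bounded martingale and $\sum_{|p|>1}p^{-2}<\infty$. Shifting the center of the summation window does not change the limit.

The function $G$ increases from $-\infty$ to $+\infty$ between consecutive points of $\Pi$. For $E\ne0$ put
$$\Lambda(E)=\sqrt{2\pi}\Big(\int_0^Ee^{s^2/2}ds-\frac2Ee^{E^2/2}\Big),\qquad \Xi_E=\Pi+\sum_{x:\,G(x)=\Lambda(E)}\delta_x,$$
and put $\Xi_0=\delta_0+2\Pi$. For $E\neq0$ this is the Šeba process studied in [ASW].

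**Theorem 3 (local statistics).** Fix $E\in\mathbb R$ and let $\tau=N\varphi(E)/2$. Then
$$\sum_{i=1}^N\delta_{\tau(x_i-E)}\Rightarrow\Xi_E$$
in the vague topology. For $E\ne0$, the process $\Xi_E$ is stationary with intensity $2$, and for every $s>0$,
$$\mathbb P(\Xi_E[0,s]=0)=e^{-s}\big[\mathbb P(W_s>\Lambda(E))+\mathbb P(W_s>-\Lambda(E))\big]>e^{-2s},\tag{1}$$
where $W_s=\mathrm{p.v.}\sum_{p\in\Pi\setminus[0,s]}1/p$.

By the Palm–Khinchin formula, the left side of (1) equals $2\int_s^\infty\mathbb P(\text{spacing}>u)\,du$. So (1) determines the spacing law. Exponential spacings would give exactly $e^{-2s}$. At $E=0$, half of the limiting spacings vanish. Thus the Poisson conjecture fails at every energy, for every entry law considered here.

The main tool is a characteristic function estimate valid for all tuples of distinct frequencies outside a very small set. The idea of proving such estimates by differencing comes from work on random trigonometric polynomials, in particular Cook and Nguyen [CN]. The use of Edgeworth expansions follows [KM, FS].

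Throughout, $n$ is large. Constants $c,C$ may depend on the entry law and on parameters that have been fixed.

## 2. The spectrum

The leading $n\times n$ block $\mathsf C$ of $A_N$ is circulant. Put
$$a_{jk}=\frac2{\sqrt N}\cos\frac{2\pi jk}n,\qquad Y_k=\sum_{j=1}^ma_{jk}b_j,\qquad\lambda_k=Y_k+\frac{b_0}{\sqrt N}\qquad(0\le k\le m).$$
The eigenvalues of $\mathsf C/\sqrt N$ are $\lambda_0$ and two copies of each of $\lambda_1,\dots,\lambda_m$. By Cauchy interlacing, every interval $I$ satisfies
$$\big|N\mu_N(I)-2\#\{1\le k\le m:\lambda_k\in I\}\big|\le4.\tag{2}$$
The symmetric matrix $a=(a_{jk})_{1\le j,k\le m}$ satisfies
$$a^2=\frac nN\mathrm{Id}-\frac2N\mathbf 1\mathbf 1^T,\qquad a\mathbf 1=-N^{-1/2}\mathbf 1,\qquad\|a\|\le1.\tag{3}$$

Let $v=n^{-1/2}(1,\sqrt2,\dots,\sqrt2)\in\mathbb R^{m+1}$ and $B=(\mathrm{Id}+vv^T)^{1/2}$. Set $M(\lambda)=B\operatorname{diag}(\lambda_0,\dots,\lambda_m)B$.

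**Lemma 4.** The spectrum of $A_N/\sqrt N$ consists of $0$, the numbers $\lambda_1,\dots,\lambda_m$, and the eigenvalues of $M(\lambda)$. Moreover,
$$\det(M(\lambda)-y)=\prod_{k=0}^m(\lambda_k-y)\,\Big(2+y\sum_{k=0}^m\frac{v_k^2}{\lambda_k-y}\Big).\tag{4}$$

*Proof.* We have $A_N=P^T\mathsf CP$, where $Pe_i=e_{i\bmod n}$ and $PP^T=\mathrm{Id}+e_0e_0^T$. So the spectrum of $A_N$ is $0$ together with that of $\mathsf C(\mathrm{Id}+e_0e_0^T)$.

In the real Fourier basis, $e_0$ is orthogonal to the sines and has coordinates $v$ along the constant vector and the cosines. The sines give $\lambda_1,\dots,\lambda_m$. The other block is $\operatorname{diag}(\lambda)(\mathrm{Id}+vv^T)$, which is similar to $M(\lambda)$. The rank-one determinant formula and $|v|=1$ give (4). ∎

## 3. The characteristic function estimate

For $u:\mathbb Z_n\to\mathbb R$, define
$$|u|_2^2=\frac1n\sum_ju(j)^2,\qquad[u]^2=\frac1n\sum_j\operatorname{dist}(u(j),\mathbb Z)^2.$$
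The *order* of a frequency $k$ is $n/\gcd(k,n)$.

**Lemma 5.** For every $R\in\mathbb N$ and $\varepsilon>0$ there are $D,c>0$, independent of $n$, with the following property. If $u\neq0$ has at most $R$ Fourier frequencies, all of order greater than $D$, then
$$[u]\ge c\min(|u|_2,|u|_2^{-\varepsilon}).$$

*Proof.* Let $c_0=1/(2\sqrt R)$. Since $\max|u|\le\sqrt R|u|_2$, we have $[u]=|u|_2$ whenever $|u|_2\le c_0$. We reduce to this case by differencing.

Choose an integer $H$ with $\vartheta:=2\pi/H\le2^{-1/\varepsilon}$. Put $\eta=H^{-R}/4$ and $D=2H^R$. By the pigeonhole principle, at least $nH^{-R}$ elements $q\in\mathbb Z_n$ satisfy $\operatorname{dist}(qk/n,\mathbb Z)\le1/H$ for every frequency $k$ of $u$.

Let $k_*$ carry a largest Fourier coefficient of $u$. The proportion of $q$ with $\operatorname{dist}(qk_*/n,\mathbb Z)<\eta$ is less than $2\eta+1/D=H^{-R}$. So one of the elements $q$ above has $\operatorname{dist}(qk_*/n,\mathbb Z)\ge\eta$.

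Set $u'(j)=u(j+q)-u(j)$. This multiplies the $k$th Fourier coefficient by $e^{2\pi iqk/n}-1$. Hence
$$4\eta R^{-1/2}|u|_2\le|u'|_2\le\vartheta|u|_2,\qquad[u']\le2[u].$$

If $|u|_2>c_0$, repeat this operation, choosing a new $q$ each time, until the norm is first at most $c_0$. Suppose this takes $\ell$ steps. Then $\vartheta^{\ell-1}|u|_2>c_0$, so $2^{\ell-1}\le(|u|_2/c_0)^\varepsilon$. The final norm is at least $4\eta R^{-1/2}c_0$. Therefore
$$[u]\ge2^{-\ell}\cdot4\eta R^{-1/2}c_0\ge c|u|_2^{-\varepsilon}.\qquad∎$$

Let $\mathcal K$ be the set of $k\in\{1,\dots,m\}$ of order greater than $\log n$. Its complement in $\{0,\dots,m\}$ has at most $\log^2n$ elements. An *$r$-tuple* will always mean distinct $k_1,\dots,k_r\in\mathcal K$, with $r$ fixed. Given such a tuple, write $t\cdot a_j=\sum_it_ia_{jk_i}$.

**Lemma 6.** Let $y$ have characteristic function $\chi$, and let $y'$ be an independent copy. Suppose $\mathbb P(c_1\le|y-y'|\le1/c_1)\ge c_1>0$. Then, uniformly over $r$-tuples,
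$$\mathcal D(t):=\sum_{j=1}^m\big(1-|\chi(t\cdot a_j)|\big)\ge c\min(|t|^2,\sqrt n)\qquad(t\in\mathbb R^r,\ |t|\le n^3).\tag{5}$$
Consequently, for all fixed $\rho,\delta,p,K>0$,
$$\int_{|t|>n^\delta}(1+|t|)^p\exp\Big(-\rho\mathcal D(t)-\frac{|t|^2}{2n^4}\Big)dt=O(n^{-K}).\tag{6}$$
The constants depend on the law of $y$ only through $c_1$.

*Proof.* We have
$$1-|\chi(s)|\ge\tfrac12\big(1-|\chi(s)|^2\big)\ge4\,\mathbb E\operatorname{dist}\big(s(y-y')/2\pi,\mathbb Z\big)^2.$$
Fix $w$ with $c_1\le|w|\le1/c_1$ and let $u(j)=w\,(t\cdot a_j)/2\pi$ on $\mathbb Z_n$. Then $|u|_2\asymp|t|/\sqrt n\le n^{5/2}$. Lemma 5 with $R=2r$ and $\varepsilon=1/10$ gives $n[u]^2\ge c\min(|t|^2,\sqrt n)$.

The term $j=0$ contributes $O(\min(|t|^2/n,1))$, which is negligible, and $u$ is even. Averaging over $w=y-y'$ proves (5). For (6), use (5) when $|t|\le n^3$ and the Gaussian factor otherwise. ∎

Let $\xi_0,\xi_1,\dots$ be independent standard Gaussians, independent of everything else, and put
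$$X_k=\lambda_k+n^{-2}\xi_k.$$
Almost surely, $\max_{k\le m}|X_k-\lambda_k|\le n^{-2}\log n$ for large $n$. This perturbation is much smaller than the mean eigenvalue spacing.

**Lemma 7.**

(i) Uniformly over $r$-tuples, the characteristic function of $(X_{k_1},\dots,X_{k_r})$ converges to $e^{-|t|^2/2}$ in $L^1(\mathbb R^r)$. In particular, the joint density converges uniformly to $\varphi^{\otimes r}$.

(ii) For every $0\le k\le m$ and every interval $I$, we have $\mathbb P(X_k\in I)\le C(|I|+n^{-1/2})$.

*Proof.* Let $\chi$ be the characteristic function of $b_0$. The expansion $\log\chi(s)=-s^2/2+o(s^2)$ and (3) give convergence on compact sets, uniformly over tuples. The characteristic function is bounded by $\exp(-\mathcal D(t)-|t|^2/2n^4)$. So (5) and (6) prove (i).

Near zero, $|\chi(s)|\le e^{-s^2/4}$. Hence $|\mathbb Ee^{itX_k}|\le e^{-ct^2}$ for $|t|\le c\sqrt n$ and every $k$. Esseen's inequality bounds the probability of an interval of length $1/T$ by $CT^{-1}\int_{-T}^T|\mathbb Ee^{itX_k}|dt$. Take $T=c\sqrt n$ and cover $I$ by such intervals. ∎

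## 4. Proof of Theorem 1

**Step 1: conditioning on the large entries.** Fix a large $L$ and let $\rho=\mathbb P(|b_0|\le L)$. Let $\nu$ and $s^2$ be the mean and variance of $b_0$ conditioned on $|b_0|\le L$. Put $\sigma^2=\rho s^2$. Then $\sigma\to1$ as $L\to\infty$, and we assume $\sigma\ge1/2$.

Let $J=\{1\le j\le m:|b_j|\le L\}$. Let $\mathcal G$ be the $\sigma$-field generated by $J$, $b_0$ and the $b_j$ with $j\le m$, $j\notin J$. Write $X_k=U_k+V_k$, where
$$V_k=\sum_{j\in J}a_{jk}(b_j-\nu)+n^{-2}\xi_k,\qquad U_k=\frac{b_0}{\sqrt N}+\sum_{j=1}^ma_{jk}d_j.$$
Here $d_j=\nu$ for $j\in J$ and $d_j=b_j$ otherwise. The $U_k$ are $\mathcal G$-measurable, and $\mathbb Ed_j^2=1-\sigma^2$. By (3) and the strong law, $\limsup m^{-1}\sum_{k=1}^mU_k^2\le1-\sigma^2$ almost surely.

For an interval $I$, set
$$q_k=\gamma\big((I-U_k)/\sigma\big)\le C|I|,\qquad\zeta_k=\mathbf 1_{X_k\in I}-q_k.$$
Gaussian densities with $\sigma\ge 1/2$ are uniformly Lipschitz in their mean and in $\sigma$. Therefore, almost surely,
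$$\limsup_{N\to\infty}\,\sup_I\frac1{|I|}\Big|\frac1m\sum_{k\in\mathcal K}q_k-\gamma(I)\Big|\le C_0\sqrt{1-\sigma^2},\tag{7}$$
with an absolute constant $C_0$.

Let $\mathcal E\in\mathcal G$ be the event that
$$\Big|s^2\sum_{j\in J}a_{jk}a_{jl}-\sigma^2\delta_{kl}\Big|\le n^{-1/3}\qquad\text{for all }1\le k,l\le m.$$
By (3) and Hoeffding's inequality, $\mathbb P(\mathcal E^c)\le2n^2e^{-cn^{1/3}}$.

**Step 2: a moment bound.** We claim that for every fixed $p\in\mathbb N$ and all $I$ with $n|I|\ge1$,
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\Big(\frac1{n|I|}\sum_{k\in\mathcal K}\zeta_k\Big)^{2p}\Big]\le C\big((n|I|)^{-1/2}+n^{-1/6}\big)^{2p}.\tag{8}$$

Fix an $r$-tuple. Let $\psi$ be the characteristic function of $(V_{k_i})_{i\le r}$ given $\mathcal G$, and put $\Psi(t)=\psi(t)\exp(\sigma^2\sum_it_i^2/2)$. Both functions are entire.

The conditional characteristic function $\chi_L$ of $b_j-\nu$, for $j\in J$, satisfies $\log\chi_L(z)=-s^2z^2/2+O(|z|^3)$ for small complex $z$. It follows that, on $\mathcal E$, we have $|\Psi|\le C$ on the complex polydisc $\max_i|t_i|\le n^{1/6}$.

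Let $0\le h\le r$. For $S\subset\{1,\dots,h\}$, let $t^S$ be $t$ with the coordinates in $S$ replaced by zero. The quantity
$$\mathcal M=\mathbb E\Big[\prod_{i\le h}\zeta_{k_i}\prod_{h<i\le r}\mathbf 1_{X_{k_i}\in I}\ \Big|\ \mathcal G\Big]$$
is the mass of the box $\prod_i(I-U_{k_i})$ under a signed measure with Fourier transform
$$\sum_S(-1)^{|S|}\psi(t^S)\prod_{i\in S}e^{-\sigma^2t_i^2/2}=e^{-\sigma^2|t|^2/2}\sum_S(-1)^{|S|}\Psi(t^S).\tag{9}$$
The last sum vanishes whenever $t_i=0$ for some $i\le h$. By the Schwarz lemma in each of these variables, on $\mathcal E$ it is at most $Cn^{-h/6}\prod_{i\le h}|t_i|$ throughout the polydisc.

For real $t$, averaging over $J$ gives
$$\mathbb E|\psi(t)|=e^{-|t|^2/2n^4}\prod_j\big(1-\rho(1-|\chi_L(t\cdot a_j)|)\big)\le e^{-\rho\mathcal D(t)-|t|^2/2n^4},$$
where $\mathcal D$ is formed from $\chi_L$. Apply Lemma 6 to each subtuple. It shows that the expected $L^1$ norm of (9) over $|t|>n^{1/6}$ is $O(n^{-K})$ for every $K$. Fourier inversion now gives
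$$\mathbb E[\mathbf 1_{\mathcal E}|\mathcal M|]\le C|I|^rn^{-h/6}.$$

Expand the power in (8). Consider a term with $r$ distinct indices, exactly $h$ of which occur once. For $e\ge2$, we can write $\zeta_k^e=\alpha\mathbf 1_{X_k\in I}+\alpha'$, with $\mathcal G$-measurable coefficients satisfying $|\alpha|\le2$ and $|\alpha'|\le C|I|$. So the expectation of this term on $\mathcal E$ is $O(|I|^rn^{-h/6})$.

There are $O(n^r)$ such terms, and $r\le h+(2p-h)/2$. Their total contribution to (8) is at most $C(n|I|)^{-(2p-h)/2}n^{-h/6}$. This proves (8).

**Step 3: part (a).** It suffices to fix $\varepsilon\in(0,1)$. Partition $\mathbb R$ into cells of length $n^{-1+\varepsilon/2}$. Apply (8), with $p$ large, to the $O(n^2)$ cells meeting $[-n,n]$. The Borel–Cantelli lemma and (7), followed by $L\to\infty$ along the integers, give
$$\max_I\frac1{|I|}\Big|\frac1m\#\{k\in\mathcal K:X_k\in I\}-\gamma(I)\Big|\to0\quad\text{a.s.},$$
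where $I$ runs over these cells. The same holds for all other cells, because $\max_k|X_k|=O(\sqrt n)$ almost surely.

Take any interval of length at least $N^{-1+\varepsilon}$ and enlarge or shrink it by $1/n$ at each end. The result lies between two unions of cells whose lengths differ from the original by $O(n^{-1+\varepsilon/2})$. The omitted frequencies and the error in (2) contribute $O(n^{-1}\log^2n)$ to $\mu_N$. This proves (a).

**Step 4: part (b).** Apply (7) and (8), with $p=1$, to $I_N$ enlarged and shrunk by $1/n$, and then let $L\to\infty$. By Lemma 7(ii), the expected number of omitted frequencies with $X_k$ in the enlarged interval is
$$O\big((|I_N|+n^{-1/2})\log^2n\big)=o(n|I_N|).$$
Now use (2). ∎

## 5. Proof of Theorem 2

Write $\bar f=f-\mathbb Ef(Z)$, $w(x)=(1+x^2)^{-1}$ and $\|f\|_w^2=\int f^2w$.

### 5.1. Moments for nonsmooth test functions

**Proposition 8.** Let $y_1,\dots,y_m$ be i.i.d., with a law that may depend on $n$. Assume they have mean $0$, variance $1$, and
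$$\mathbb E\big[y_1^4e^{|y_1|/n^{1/4}}\big]\le K.$$
Put $Q=ay$ and $\tilde X_k=Q_k+n^{-2}\xi_k$. For measurable $f$ with $|f|\le1$ and real constants $|\omega_k|\le1$, the sum $S=\sum_{k\in\mathcal K}\omega_k\bar f(\tilde X_k)$ satisfies
$$\mathbb ES^2\le Cn\|f\|_w^2,\qquad\mathbb ES^4\le C\big(n\|f\|_w^2+n^2\|f\|_w^4\big),$$
where $C$ depends only on $K$.

*Proof.* Let $\chi$ and $\kappa_p$ be the characteristic function and cumulants of $y_1$. On the complex disc $|z|<n^{-1/4}$,
$$\log\chi(z)=-z^2/2+\kappa_3(iz)^3/6+O(1/n).$$
Cauchy's estimates give $\kappa_p=O(n^{p/4-1})$ for $p\ge4$. They also show that the Taylor remainder after degree $7$ is $O(n|z|^8)$ on the disc of half the radius.

Fix an $r$-tuple with $r\le4$, and let $\psi$ be the characteristic function of $(\tilde X_{k_i})_{i\le r}$. For complex $t$ with $|t|\le2n^{1/20}$,
$$\log\psi(t)=-\tfrac12\sum_it_i^2+P(t)+O\big(n^{-2}(1+|t|)^8\big),$$
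where
$$P(t)=\frac12\Big(\sum_it_i^2-\sum_{j=1}^m(t\cdot a_j)^2\Big)+\sum_{p=3}^7\frac{i^p\kappa_p}{p!}\sum_{j=1}^m(t\cdot a_j)^p.$$
The cubic coefficients of $P$ are $O(n^{-1/2})$. All other coefficients are $O(1/n)$.

*Resonances.* Call the tuple *resonant* if $\sum_ie_ik_i\equiv0\pmod n$ for some nonzero $e\in\mathbb Z^r$ with $\sum|e_i|\le7$. There are $O(n^{r-1})$ resonant tuples.

Suppose the tuple is not resonant, $3\le|\alpha|\le7$, and some $\alpha_i$ is odd. Then $\prod_ia_{jk_i}^{\alpha_i}$ sums to zero over $j\in\mathbb Z_n$. Its sum over $1\le j\le m$ is therefore minus half the term $j=0$. So the bound on the coefficient of $t^\alpha$ in $P$ improves by a factor $1/n$.

Write $1+P+P^2/2+P^3/6=\sum_\alpha d_\alpha t^\alpha$, so that $d_0=1$. Call $\alpha$ *full* if $r=4$ and all $\alpha_i\ge1$. A full $\alpha$ of degree at most $7$ has an odd entry. We obtain the following bounds on $d_\alpha$.

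| Tuple | $\alpha\ne0$ | $\alpha$ full |
|---|---|---|
| resonant | $O(n^{-1/2})$ | $O(n^{-1})$ |
| not resonant | $O(n^{-1})$ | $O(n^{-2})$ |

Summing over all $r$-tuples,
$$\sum|d_\alpha|=O(n^{r-1})\quad(\alpha\ne0),\qquad\sum|d_\alpha|=O(n^2)\quad(\alpha\text{ full}).\tag{10}$$

*The density.* On the complex ball $|t|\le2n^{1/20}$ we have $P(t)=O(n^{-1/2}(1+|t|)^7)=o(1)$. Hence
$$\psi(t)-e^{-\sum t_i^2/2}\sum_\alpha d_\alpha t^\alpha=O\big(n^{-2}(1+|t|)^{28}|e^{-\sum t_i^2/2}|\big).$$
By Cauchy's estimates, the derivatives of this difference up to order $8$ have $L^1$ norm $O(n^{-2})$ on the real ball $|t|\le n^{1/20}$.

The same is true outside that ball. Differentiating the product defining $\psi$ at most eight times leaves all but eight factors unchanged. So these derivatives of $\psi$ are bounded by
$$n^C(1+|t|)^8e^{-\mathcal D(t)-|t|^2/2n^4},$$
and (6) applies. The hypothesis of Lemma 6 holds uniformly, by the Paley–Zygmund and Chebyshev inequalities.

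Apply $\prod_i(1-\partial_{t_i}^2)$ and invert the Fourier transform. The joint density equals
$$\sum_\alpha d_\alpha(i\partial)^\alpha\varphi^{\otimes r}(x)+O\Big(n^{-2}\prod_iw(x_i)\Big).$$

*The moments.* Integrate this density against $\prod_i\bar f(x_i)^{e_i}$, where all $e_i\ge1$. If $e_i=1$, the terms with $\alpha_i=0$ vanish. By (10),
$$\sum_{r\text{-tuples}}\Big|\mathbb E\prod_i\bar f(\tilde X_{k_i})^{e_i}\Big|\le Cn^g\prod_i\int|\bar f|^{e_i}w.$$
Here one may take $g=r$ always, $g=r-1$ if some $e_i=1$, and $g=2$ if $e=(1,1,1,1)$.

Finally, $\int|\bar f|w\le C\|f\|_w$, and $\int|\bar f|^ew\le C\|f\|_w^2$ for $e\ge2$. The patterns $(2),(1,1),(4),(3,1)$ therefore contribute $O(n\|f\|_w^2)$. The patterns $(2,2),(2,1,1),(1,1,1,1)$ contribute $O(n^2\|f\|_w^4)$. ∎

If $f$ is bounded and Lipschitz, we may remove the Gaussian perturbation and restore the omitted frequencies. This gives
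$$\Big\|\sum_{k=1}^m\omega_k\bar f(Q_k)\Big\|_{L^4}=O(\sqrt n).\tag{11}$$

### 5.2. Smooth test functions

Assume $\mathbb Eb_0^4<\infty$. Let $\nu_n$ and $\sigma_n^2$ be the mean and variance of $b_0\mathbf 1_{|b_0|\le n^{1/4}}$, and put
$$\beta_j=\big(b_j\mathbf 1_{|b_j|\le n^{1/4}}-\nu_n\big)/\sigma_n.$$
Then $\nu_n\to0$ and $\sigma_n=1+o(n^{-1/2})$. The variables $\beta_1^4$ are uniformly integrable in $n$, and $|\beta_j|\le2n^{1/4}$. In particular, Proposition 8 applies to $\beta$.

**Proposition 9.** For $f\in C_c^\infty(\mathbb R)$, the sum $m^{-1/2}\sum_{k=1}^m\bar f((a\beta)_k)$ converges in law to a centered Gaussian with variance
$$V(f)=\operatorname{Var}f(Z)-\theta_1^2+(\mathbb Eb_0^4-3)\theta^2,$$
where $\theta_1=\mathbb E[Zf(Z)]$ and $\theta=\frac12\mathbb E[(Z^2-1)f(Z)]$.

*Proof.* We use a Lindeberg interpolation. Note that $\theta_1=\mathbb Ef'(Z)$ and $\theta=\frac12\mathbb Ef''(Z)$.

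Let $P_1$ be the law of $(\beta_1,\beta_1^2-1)$. Let $P_0$ be the centered Gaussian law with the same covariance. Take i.i.d. pairs $(y_j,\eta_j)$ with law $uP_1+(1-u)P_0$, where $0\le u\le1$. Put $Q=ay$ and
$$W=\frac1{\sqrt m}\Big[\sum_{k=1}^m\bar f(Q_k)-\theta\sum_{j=1}^m(y_j^2-1-\eta_j)\Big].$$
At $u=1$ this is the required sum. The derivative of $\mathbb Ee^{itW}$ in $u$ is the sum over $j$ of the change caused by giving the $j$th pair the law $P_1$ instead of $P_0$. We show that this derivative tends to zero uniformly in $u$.

Let $Q^{(j)}$ be $Q$ with $y_j$ replaced by $0$. Define
$$D_{1j}=\sum_ka_{jk}f'(Q_k^{(j)}),\qquad D_{2j}=\frac12\sum_ka_{jk}^2f''(Q_k^{(j)})-\theta,\qquad D_{3j}=\frac16\sum_ka_{jk}^3f'''(Q_k^{(j)}).\tag{12}$$
Replacing $Q^{(j)}$ by $Q$ changes these by $O(|y_j|)$, $O(|y_j|/\sqrt n)$ and $O(|y_j|/n)$, respectively. Also,
$$\sum_ka_{jk}=O(n^{-1/2}),\qquad\sum_ka_{jk}^2=1+O(1/n),\qquad\sum_ka_{jk}^3=O(n^{-3/2})\ \text{ if }3j\ne n.$$
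Thus (11) gives
$$\|D_{1j}\|_{L^4}=O(1),\qquad\|D_{2j}\|_{L^4}=O(n^{-1/2}),\qquad\|D_{3j}\|_{L^4}=O(1/n).$$
For the possible index with $3j=n$, the last bound is replaced by $O(n^{-1/2})$.

Changing the $j$th pair from $(0,0)$ to $(y,\eta)$ changes $\sqrt m\,W$ by
$$\Delta=D_{1j}y+\theta\eta+D_{2j}y^2+D_{3j}y^3+O(y^4/n).$$
A lower-order Taylor expansion also gives
$$|\Delta-D_{1j}y-\theta\eta|\le|D_{2j}|y^2+C\min(y^2,|y|^3/\sqrt n).$$
Draw $(y,\eta)$ from $P_0$ or $P_1$, independently of the other pairs. The last bound tends to zero in $L^2$, and $\Delta^2$ is uniformly integrable. Both statements are uniform in $j$ and $u$.

Expand $e^{it\Delta/\sqrt m}$ to second order and compare $P_0$ with $P_1$, conditionally on the other pairs. The following bounds hold in $L^1$.

- The first-order terms differ by $O(n^{-3/2})$, or by $O(1/n)$ if $3j=n$.
- The second-order terms differ by $o(1/n)$, because $P_0$ and $P_1$ have the same covariance.
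- The remainders are at most $C\,\mathbb E\min(\Delta^2/n,|\Delta|^3/n^{3/2})=o(1/n)$.

The sum over $j$ is $o(1)$. It remains to find the limit at $u=0$.

There $y$ is a standard Gaussian vector, and $\eta_j=\kappa_3y_j+c'y_j'$. Here $y'$ is an independent copy of $y$, $\kappa_3=\mathbb E\beta_1^3$, and $\kappa_3^2+c'^2=\mathbb E\beta_1^4-1$.

By (3), the map that fixes $\mathbf 1$ and equals $\sqrt{N/n}\,a$ on $\mathbf 1^\perp$ is orthogonal. Let $(Z_k)$ be the image of $y$ under this map, and let $\hat Z$ be its average. The $Z_k$ are i.i.d. standard Gaussians, and
$$Q_k=\sqrt{n/N}\,(Z_k-\hat Z)-\hat Z/\sqrt N,\qquad\sum_jy_j=\sum_kZ_k,\qquad\sum_jy_j^2=\sum_kZ_k^2.$$
Taylor expansion and the law of large numbers give
$$W=\frac1{\sqrt m}\sum_k\Big[\big(\bar f(Z_k)-\theta_1Z_k-\theta(Z_k^2-1)\big)+\theta\kappa_3Z_k+\theta c'y_k'\Big]+o_{\mathbb P}(1).$$
The three summands are orthogonal. Their variances add up to
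$$\operatorname{Var}f(Z)-\theta_1^2-2\theta^2+\theta^2(\mathbb E\beta_1^4-1),$$
which tends to $V(f)$. The classical central limit theorem finishes the proof. ∎

### 5.3. Proof of Theorem 2(a)

Take $y=\beta$ in Proposition 8 and put
$$\Gamma_N(x)=m^{-1/2}\sum_{k\in\mathcal K}\big(\mathbf 1_{\tilde X_k\le x}-\Phi(x)\big).$$

*Finite-dimensional distributions.* Proposition 9 is unaffected by the Gaussian perturbation and by omitting the frequencies outside $\mathcal K$. Bounded step functions are $\|\cdot\|_w$-limits of uniformly bounded functions in $C_c^\infty$, and $V$ is continuous in this norm. So the second-moment bound in Proposition 8 extends the limit theorem to step functions.

For $f=\mathbf 1_{(-\infty,x]}$ we have $\theta_1=-\varphi(x)$ and $\theta=-x\varphi(x)/2$. Polarizing $V$ gives the covariance of $\Gamma$.

*Tightness.* Use the coordinate $s=\arctan x$. Proposition 8 gives
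$$\mathbb E|\Gamma_N(x)-\Gamma_N(x')|^4\le C\big(|s-s'|^2+|s-s'|/n\big).$$
Interpolate $\Gamma_N$ linearly on the grid of mesh $\pi/n$ in $s$. The interpolants are tight in $C[-\pi/2,\pi/2]$ by Kolmogorov's criterion.

By monotonicity of distribution functions, $\Gamma_N$ differs from its interpolant by at most the largest grid increment plus $O(n^{-1/2})$. The fourth moment of that largest increment is $O(1/n)$. Hence $\Gamma_N\Rightarrow\Gamma$, and $\Gamma$ is continuous.

*Removing the truncation.* With probability tending to one, $|b_j|\le n^{1/4}$ for all $1\le j\le m$. On this event, (3) shows that for $k\ge1$,
$$\lambda_k\le x\iff Q_k\le x^*:=\sigma_n^{-1}\big(x-(b_0-\nu_n)/\sqrt N\big).$$
Uniformly in $x$, we have $\arctan(x^*\pm1/n)-\arctan x\to0$ and
$$\sqrt N\big(\Phi(x^*\pm1/n)-\Phi(x)\big)\to-b_0\varphi(x).$$
Now use (2), the bound $\max_k|\tilde X_k-Q_k|\le1/n$, and the asymptotic equicontinuity of $\Gamma_N$. They give
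$$\big\|\sqrt N(F_N-\Phi)-\sqrt2\,\Gamma_N+b_0\varphi\big\|_\infty\to0$$
in probability. Since $\Gamma_N$ is independent of $b_0$, the stated convergence follows. The limiting supremum is positive because $\operatorname{Var}\Gamma(0)=\frac14-\frac1{2\pi}>0$. ∎

### 5.4. Proof of Theorem 2(b)

Fix $f\in C_c^\infty$ with $\theta=\frac12\mathbb Ef''(Z)\ne0$, and put $S=\sum_{k=1}^m\bar f(Y_k)$. By (2) and integration by parts,
$$|S|\le C\big(m\|F_N-\Phi\|_\infty+1+\sqrt m\,|b_0|\big).$$
It therefore suffices to prove that $|S|/\sqrt m\to\infty$ in probability.

Use $L,J,\rho,\mathcal G$ from Section 4, and put $T=S-\theta\sum_{j=1}^mb_j^2$. Define $D_{1j}$ and $D_{2j}$ by (12) with $y=b$. Both are independent of $b_j$. Replacing $b_j$ by $0$ decreases $T$ by
$$D_{1j}b_j+D_{2j}b_j^2+O(|b_j|^3/\sqrt n).$$
The Efron–Stein inequality, applied conditionally on $\mathcal G$, gives
$$\mathbb E\operatorname{Var}(T\mid\mathcal G)\le3\sum_{j=1}^m\big(\mathbb ED_{1j}^2+L^4\,\mathbb ED_{2j}^2+CL^6/n\big).$$

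We have $D_{1j}=\sum_ka_{jk}f'(Y_k)+O(|b_j|)$ and $\|a\|\le1$. Hence $\sum_j\mathbb ED_{1j}^2\le Cm$.

By Lemma 7(i), the variables $f''(X_k)$, $k\in\mathcal K$, have means tending to $2\theta$ and pairwise covariances tending to zero, uniformly. Hence $\max_j\mathbb ED_{2j}^2\to0$. We conclude that
$$\limsup_{N\to\infty}m^{-1}\mathbb E\operatorname{Var}(T\mid\mathcal G)\le C_1,$$
where $C_1$ does not depend on $L$.

Up to a $\mathcal G$-measurable term, $S$ equals
$$\big(T-\mathbb E[T\mid\mathcal G]\big)+\theta\sum_{j\in J}b_j^2.$$
Given $\mathcal G$, the last sum has $|J|\sim\rho m$ i.i.d. terms, each of variance $v_L=\operatorname{Var}(b_0^2\mid|b_0|\le L)$. Chebyshev's inequality and the central limit theorem give, for all $K,K'>0$,
$$\limsup_{N\to\infty}\mathbb P(|S|\le K\sqrt m)\le\frac{C_1}{K'^2}+\frac{K+K'}{|\theta|\sqrt{\rho v_L}}.$$
If $\mathbb Eb_0^4=\infty$, then $v_L\to\infty$. Let $L\to\infty$ and then $K'\to\infty$. ∎

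## 6. Proof of Theorem 3

In Lemma 4, replace every $\lambda_k$ by $X_k$. Since $\|B\|^2=2$, Weyl's inequality shows that every eigenvalue moves by $O(n^{-2}\log n)=o(1/\tau)$. So it suffices to study the perturbed spectrum. Put $p_k=\tau(X_k-E)$.

**Step 1: the Poisson component.** By Lemma 7(i), every factorial moment density of $\sum_{k\in\mathcal K}\delta_{p_k}$ converges locally uniformly to $1$. By the method of moments, this process converges to $\Pi$.

By Lemma 7(ii), with probability tending to one,
$$|X_k-E|>n^{-1/2}\qquad\text{for all }k\in\{0,\dots,m\}\setminus\mathcal K.\tag{13}$$

**Step 2: the distant points.** Let
$$h(E)=\mathrm{p.v.}\int\frac{\varphi(x)}{x-E}\,dx=-e^{-E^2/2}\int_0^Ee^{s^2/2}ds.$$
The second equality follows from $h'=-1-Eh$ and $h(0)=0$. We claim that, for every fixed $R>0$,
$$\mathbb E\sum_{k\in\mathcal K,\,|p_k|>R}p_k^{-2}\le\frac CR,\qquad\limsup_{N\to\infty}\mathbb E\Big|\sum_{k\in\mathcal K,\,|p_k|>R}\frac1{p_k}-\frac{h(E)}{\varphi(E)}\Big|^2\le\frac CR.\tag{14}$$
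The first bound holds because the $X_k$, $k\in\mathcal K$, have uniformly bounded densities.

For the second, put $g(x)=\mathbf 1_{|x-E|>R/\tau}/(x-E)$. This function is in $L^2$, and its Fourier transform
$$2ie^{itE}\int_{R/\tau}^\infty\frac{\sin tx}x\,dx$$
is bounded by an absolute constant. Plancherel's theorem and the $L^1$ convergence in Lemma 7(i) give
$$\mathbb Eg(X_k)=\mathbb Eg(Z)+o(1),\qquad\mathbb Eg(X_k)g(X_l)=(\mathbb Eg(Z))^2+o(1),$$
uniformly over distinct $k,l\in\mathcal K$. Also $\mathbb Eg(Z)\to h(E)$ and $|\mathcal K|/\tau\to1/\varphi(E)$.

The second sum in (14) is $\tau^{-1}\sum_{k\in\mathcal K}g(X_k)$. Expand the square and use the first bound for the diagonal terms. This proves (14).

**Step 3: convergence of the roots.** Fix $R_0>0$. If $|z|\le R_0$ and $|p|>2R_0$, then
$$\big|(p-z)^{-1}-p^{-1}\big|\le2R_0p^{-2}.$$
Apply Step 1 to the points with $|p_k|\le R$, apply (14) to the others, and let $R\to\infty$. We obtain
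$$\sum_{k\in\mathcal K,\,|p_k|>R_0}\frac1{p_k-z}\ \Rightarrow\ \frac{h(E)}{\varphi(E)}+\mathrm{p.v.}\sum_{p\in\Pi,\,|p|>R_0}\frac1{p-z}.$$
This is convergence in law of holomorphic functions on $|z|<R_0$, in the locally uniform topology. It holds jointly with the convergence in Step 1.

Put $y=E+z/\tau$. By (4), the rescaled eigenvalues of $M(X)$ in this disc are the zeros of the holomorphic function
$$\prod_{|p_k|\le R_0}(p_k-z)\,\Big(2+y\sum_{k=0}^m\frac{v_k^2}{X_k-y}\Big).$$
By (13), the frequencies outside $\mathcal K$ contribute $O(n^{-1/2}\log^2n)$ to the sum. For the others, $\tau v_k^2=2\tau/n\to\varphi(E)$. So this function converges in law, jointly with the points $p_k$, to
$$\prod_{p\in\Pi,\,|p|\le R_0}(p-z)\,\big(2+Eh(E)+E\varphi(E)G(z)\big).$$

If $E\ne0$, the zeros of the limit are the solutions of
$$G(z)=-\frac{2+Eh(E)}{E\varphi(E)}=\Lambda(E).$$
They are real and simple. If $E=0$, the zeros are the points of $\Pi$. In both cases the limit is not identically zero, so Hurwitz's theorem and the continuous mapping theorem give joint convergence of the zeros.

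The remaining eigenvalue $0$ in Lemma 4 is rescaled to $-\tau E$. It escapes to infinity unless $E=0$. Since $R_0$ is arbitrary, the full process converges to $\Xi_E$.

**Step 4: gap probabilities.** Let $E\ne0$ and $\Lambda=\Lambda(E)$. The construction of $G$ commutes with translations, so $\Xi_E$ is stationary. Its two components alternate, so its intensity is $2$.

Condition on $\Pi[0,s]=0$, an event of probability $e^{-s}$. Then $G$ is increasing on $[0,s]$. It misses the value $\Lambda$ there exactly when $G(0)>\Lambda$ or $G(s)<\Lambda$, and these events are disjoint. Conditionally, $G(0)$ has the law of $W_s$. By the reflection $p\mapsto s-p$, so does $-G(s)$. This proves the equality in (1).

For the inequality, write $W_s=W'-W''$, where
$$W'=\mathrm{p.v.}\sum_{p\in\Pi,\,|p|>s}\frac1p,\qquad W''=\sum_{p\in\Pi\cap[-s,0)}\frac1{|p|}.$$
These variables are independent. The law of $W'$ is symmetric and infinitely divisible, with infinite Lévy measure. It therefore has no atoms and is unbounded above. In particular,
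$$\mathbb P(W'>\Lambda)+\mathbb P(W'>-\Lambda)=1.$$
So the event $W''=0$ contributes exactly $e^{-s}$ to the bracket in (1). The event $W''>0$ contributes a strictly positive amount, because $W'$ is unbounded above. This proves the strict inequality. ∎
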